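\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}{Example}
\newcommand\R{\mathbb{R}}
\newcommand\N{\mathbb{N}}
\newcommand\M{\mathfrak{M}}
\newcommand\HH{\mathfrak{H}}
\newcommand\unl{\mathfrak{u}}
\newcommand\X{\bm{X}}
\newcommand\x{\bm{x}}
\newcommand\bN{\bm{N}}
\newcommand\LL{\mathcal{L}}
\newcommand\e{\varepsilon}
\newcommand\jb[1]{\langle #1\rangle}
\newcommand\As[1]{\textbf{(#1)}}
\newcommand\ACp{\textbf{(AC$^{+}$)}}

\title{\bf Strong solutions for infinite particle systems of jump type:\\ a counterexample and the sharp decay exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

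\begin{abstract}
We consider the infinite-dimensional stochastic differential equations of Esaki and Tanemura for interacting particles that move by jumps. Their general theorem on strong solutions is shown to be false: we give a system that satisfies all its hypotheses and has no strong solution. For jump kernels with finite mass and finite moments, we then prove strong existence and pathwise uniqueness whenever the influence of one jump on another decays like $|x|^{-d-\delta}$ for some $\delta>0$. In the counterexample it decays like $|x|^{-d}\log^5|x|$, so the exponent $d$ is sharp. The rates may be arbitrarily singular, and the result applies to Sine$_\beta$ for every $\beta>0$.
\end{abstract}

\section{Introduction}

We study infinitely many particles in $\R^d$ that move by jumps and interact at long range. Let $\M$ be the space of locally finite sums of Dirac masses on $\R^d$, with the vague topology, and write $\xi\setminus x=\xi-\delta_x$. Let $\mu$ be a probability measure on $\M$ with one-point function $\rho^1$ and equivalent reduced Palm measures $\mu_x$, and let $p$ be a symmetric jump kernel. When the other particles form the configuration $\eta$, a particle at $x$ jumps to $y$ at rate
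\begin{equation}\label{:1a}
c(x,y,\eta)=\tfrac12p(x,y)\big(1+R(x,y,\eta)\big),\qquad
R(x,y,\eta)=\frac{\rho^1(y)}{\rho^1(x)}\frac{d\mu_y}{d\mu_x}(\eta).
\end{equation}
Esaki \cite{E} constructed the $\mu$-reversible dynamics by Dirichlet forms. Esaki and Tanemura \cite{ET} showed that the labeled process $\X=(X^j)_{j\in\N}$ is a weak solution of
\begin{equation}\label{ISDE}
X^j_t=X^j_0+\int_0^t\!\int_{\R^d}\!\int_0^\infty u\,\mathbf 1\big\{r\le c(X^j_{s-},X^j_{s-}+u,\Xi_{s-}\setminus X^j_{s-})\big\}N^j(ds\,du\,dr).
\tag{ISDE}
\end{equation}
Here $\Xi_t=\sum_j\delta_{X^j_t}$, and $\bN=(N^j)_{j\in\N}$ are independent Poisson random measures with Lebesgue intensity.

Their main theorem \cite[Theorem 3.15]{ET} (we use the numbering of the arXiv version) asserts that this solution is strong. It assumes tail triviality \As{TT} of $\mu$, unique strong solvability \As{IFC} of the equations for finitely many particles, absence of collisions and explosions \As{SIN}, and closability and growth conditions. It also asserts uniqueness under five constraints. One of these is \As{AC}, the absolute continuity of the law of $\Xi_t$ with respect to $\mu$. None of the hypotheses limits the strength of the interaction at large distances.

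We show that such a limit is necessary, and we find the exact exponent. Let $K(x)$ bound the relative change of a jump rate caused by another jump at distance $|x|$; condition \As{D$_K$} below makes this precise.
\begin{itemize}
\item Suppose that $K(x)=(1+|x|)^{-d-\delta}$ with $\delta>0$, that $p$ has finite mass and moments, and that local particle numbers have an exponential moment. Then \eqref{ISDE} has a strong solution, and it is pathwise unique under a single constraint \ACp, a strengthening of \As{AC} (Theorem \ref{T:1}). No tail triviality, quasi-Gibbs property, closability, \As{IFC} or \As{SIN} is assumed.
\item There is a system with $K(x)=(1+|x|)^{-d}\log^5(2+|x|)$ that satisfies all the other hypotheses, and also all those of \cite[Theorem 3.15]{ET}, but has no strong solution (Theorem \ref{T:2}).
\end{itemize}
Thus \cite[Theorem 3.15]{ET} is false as stated. Its proof transfers the tail theorems of Osada and Tanemura \cite{OT} to jump processes without giving details, and the transferred statement fails. We make no claim about the Brownian equations of \cite{OT,OO}. For Dyson's Brownian model, strong uniqueness is known by a monotonicity argument \cite{Tsai,AL}.

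For bounded rates, summable influence is Liggett's classical condition for well-posedness on the lattice \cite{L}, and Gray and Griffeath \cite{GG} showed that continuity of the rates is not enough. In the continuum, Kozitsky and R\"ockner \cite{KR} proved uniqueness in law for a model with bounded rates, and Kondratiev, Lytvynov and R\"ockner \cite{KLR} constructed equilibrium dynamics for Gibbs measures. The difficulty with \eqref{:1a} is that $R$ is unbounded and in general only integrable.

We therefore count jumps instead of estimating rates. In equilibrium, every jump is a free jump either of the process or of its time reversal. This is the Lyons--Zheng idea \cite{LZ}, which was used for non-explosion in \cite[Section 5.2]{ET}. From the jumps we build a random weight that makes the discrepancy between two solutions a supermartingale. Uniqueness under \ACp{} then follows from a Lusin--Lipschitz estimate, in the spirit of Crippa and De Lellis \cite{CD}. The counterexample is a particle analogue of Tsirelson's example \cite{Ci}: randomness that is not contained in $\bN$ enters from spatial infinity.

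Theorem \ref{T:1} does not cover $\alpha$-stable kernels, the Ginibre field (which has exactly the critical exponent) or the Airy fields (whose density is unbounded). The assertions of \cite{ET} for these cases rest on the refuted theorem, and we neither prove nor disprove them. We also do not know whether \ACp{} can be weakened to \As{AC}.

Section 2 introduces the conditions. Section 3 contains the theorems and examples, and Section 4 the proofs. In Section 5 we verify the conditions for pair potentials.

\section{Preliminaries}

Put $\jb x=1+|x|$, so that $\jb{x+y}\le\jb x\jb y$. Let $U_r=\{|x|\le r\}$, $Q_x=x+[0,1)^d$ and $\unl(\x)=\sum_j\delta_{x^j}$. We assume that $\mu$ is carried by infinite configurations. Its reduced Campbell measure is defined by $\int f\,d\mu^{[1]}=\int\sum_{x\in\xi}f(x,\xi\setminus x)\,\mu(d\xi)$. A \emph{rate function} is a Borel map $c:\R^d\times\R^d\times\M\to[0,\infty)$, extended by $0$ when the last argument is not locally finite. Its \emph{flux} is the measure
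\[
J_c(dx\,dy\,d\eta)=c(x,y,\eta)\,\mu^{[1]}(dx\,d\eta)\,dy .
\]

A \emph{weak solution} consists of a filtration $(\mathcal F_t)$, independent $(\mathcal F_t)$-Poisson random measures $N^j$ and adapted c\`adl\`ag processes $X^j$ that satisfy \eqref{ISDE}, each integral being a finite sum. Here $\Xi_{t-}=\unl(\X_{t-})$. It is a \emph{strong solution starting at} $\x$ if $\X_0=\x$ and $\X=F_{\x}(\bN)$ is adapted to the completed filtration of $\bN$. Almost surely no two atoms of $\bN$ have the same time. We record a jump as $z=(t_z,a_z,b_z)$, its time, origin and destination, and put $u_z=b_z-a_z$.

A \emph{list} is a family $\LL$ of pairs $(a,b)\in\R^d\times\R^d$, only finitely many of which have an endpoint in any bounded set. It \emph{connects} $\eta$ and $\eta'$ if
\[
\eta'-\eta=\sum_{(a,b)\in\LL}\pm(\delta_b-\delta_a)
\]
for some choice of signs. It \emph{links} $\x$ and $\x'$ if it connects $\unl(\x)$ and $\unl(\x')$ and, whenever $x^j\ne x'^j$, both points are endpoints of pairs in $\LL$.

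We use the following conditions.

\medskip\noindent\As{R} $c=c^++c^-$, where $0\le c^+(x,y,\eta)\le\bar p(y-x)$ for an even function $\bar p$ with $\int\jb u^n\bar p(u)du<\infty$ for all $n\ge0$, and $J_{c^-}$ is the image of $J_{c^+}$ under $(x,y,\eta)\mapsto(y,x,\eta)$.

\medskip\noindent\As{M} $C_M:=\sup_x\int e^{\theta\xi(Q_x)}\mu(d\xi)<\infty$ for some $\theta>0$.

\medskip\noindent\As{D$_K$} There are constants $C_D$ and $m$ such that, whenever $\LL$ connects $\eta$ and $\eta'$, the numbers $c=c(x,y,\eta)$ and $c'=c(x,y,\eta')$ satisfy
\[
|c-c'|\le C_D\max(c,c')\,\jb{y-x}^m\sum_{(a,b)\in\LL}\jb{b-a}^mK(a-x).
\]
We write \As{D} if this holds with $K(x)=\jb x^{-d-\delta}$ for some $\delta>0$.

\medskip
The rate \eqref{:1a} satisfies \As{R}, with $c^+=p/2$, as soon as $p(x,y)\le\bar p(y-x)$. Condition \As{D} says nothing about short distances, since $|c-c'|\le\max(c,c')$ always holds. The uniqueness class is the following.

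\medskip\noindent\ACp{} The law of $\Xi_t$ is absolutely continuous with respect to $\mu$ for all $t\ge0$. Moreover, $\int_0^TG(\Xi_t)dt<\infty$ a.s.\ for all $T$ and all nonnegative $G\in L^1(\mu)$.

\medskip
This holds, for instance, if $P(\Xi_t\in\cdot)\le C_T\,\mu$ for $t\le T$. It is preserved by absolutely continuous changes of measure.

\section{Statement of results}

\subsection{Existence and uniqueness of strong solutions}

\begin{theorem}\label{T:1}
Assume \As{R}, \As{M} and \As{D}. There are a Borel set $\HH\subset\M$ with $\mu(\HH)=1$ and a jointly measurable map $(\x,\bN)\mapsto F_{\x}(\bN)$ with the following properties.
\begin{enumerate}
\item[(i)] If $\unl(\x)\in\HH$, then $F_{\x}(\bN)$ is a strong solution of \eqref{ISDE} starting at $\x$.
\item[(ii)] Let $\X=F_{\X_0}(\bN)$ with $\X_0$ independent of $\bN$. If $\Xi_0$ has law $\mu$, then $\Xi$ is a stationary reversible Markov process. If the law of $\Xi_0$ is absolutely continuous with respect to $\mu$, then $\X$ satisfies \ACp.
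\item[(iii)] Every weak solution $(\X,\bN)$ that satisfies \ACp{} equals $F_{\X_0}(\bN)$ a.s.
\end{enumerate}
\end{theorem}

In particular, pathwise uniqueness and uniqueness in law hold under \ACp. Every stationary solution with marginal $\mu$, such as the one constructed in \cite{ET}, is this strong solution.

\subsection{Absence of strong solutions}

\begin{theorem}\label{T:2}
Let $d\ge1$ and $p(x,y)=p(y-x)$. Suppose that $p$ is even, is bounded below by a positive constant on $[-\pi,\pi]^d$, and satisfies $\sup_u\jb u^np(u)<\infty$ for all $n$; a Gaussian density is an example. There is a probability measure $\mu$, whose density with respect to the unit Poisson field is bounded above and below, such that the following hold for the rate \eqref{:1a}.
\begin{enumerate}
\item[(i)] \As{R}, \As{M} and \As{D$_K$} hold with $K(x)=\jb x^{-d}\log^5(2+|x|)$.
\item[(ii)] The hypotheses of \cite[Theorem 3.15]{ET} hold.
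\item[(iii)] For $\mu$-a.e.\ $\xi$ and every $\x$ with $\unl(\x)=\xi$, \eqref{ISDE} has no strong solution starting at $\x$.
\end{enumerate}
\end{theorem}

So Theorem \ref{T:1} is true with $K(x)=\jb x^{-s}$ for every $s>d$, and false for every $s<d$. The measure in Theorem \ref{T:2} has many-body interactions; we do not claim sharpness among pair potentials.

\subsection{Examples}

Let $p(x,y)\le\bar p(y-x)$ with $\bar p$ as in \As{R}. In each example below, \As{R} and \As{D} follow from Proposition \ref{P:5}, and Theorem \ref{T:1} applies. The same is true for the rates $p\sqrt R$ and $p\min(1,R)$.

\begin{example}[Sine$_\beta$, every $\beta>0$]
Here $d=1$ and
\[
R(x,y,\eta)=\lim_{L\to\infty}\prod_{w\in\eta,\ |w|\le L}\Big|\frac{y-w}{x-w}\Big|^\beta .
\]
By \cite[Theorem 1.1]{DHLM}, Sine$_\beta$ is a canonical Gibbs measure in the sense of Section 5 for $\Psi=-\beta\log|\cdot|$, so we may take $\delta=1$. It is stationary, and the probability of at least $n$ points in a fixed interval is $\exp(-\frac\beta2n^2\log n+O(n^2))$ \cite{HV}. This gives \As{M}. Only $\beta=1,2,4$ were considered in \cite{ET}.
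\end{example}

\begin{example}[Bessel field of order $\nu>-1$]
Let $p$ vanish outside $(0,\infty)^2$. This determinantal field is a canonical Gibbs measure for $\Phi=-\nu\log x$ and $\Psi=-2\log|\cdot|$ \cite{Bu}. The number of points in a unit interval is a sum of independent Bernoulli variables with uniformly bounded total mean. This gives \As{M}.
\end{example}

\begin{example}[Ruelle's class]
Let $\Psi$ be superstable and finite off the origin, with $|\Psi(x)|\le C|x|^{-d-\delta}$ for large $|x|$. No smoothness is needed. Tempered Gibbs measures have correlation functions $\rho^k\le C^k$ \cite{Ru}, which gives \As{M}. This covers the Lennard-Jones potential in $\R^3$ and the Riesz potentials $|x|^{-s}$ with $s>d$, at every temperature and activity.
\end{example}

Proposition \ref{P:5} also covers the long-range Riesz potentials with $\max(0,d-2)<s\le d$. Theorem \ref{T:1} therefore applies to any of their canonical Gibbs measures that satisfies \As{M}.

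\section{Proofs of Theorems}

In Sections 4.1--4.4 we assume \As{R}, \As{M} and \As{D}. We may suppose that $\delta\le1$, $m\ge d+\delta$ and $C_D\ge1$. Write $J=J_c$; by \As{R} it is symmetric in $x$ and $y$. For a list $\LL$, put
\[
\|\LL\|_\gamma=\sum_{(a,b)\in\LL}\jb{b-a}^m\jb a^{-d-\gamma}.
\]
A pair \emph{touches} a set if one of its endpoints lies in it. Since $m\ge d+\delta$,
\begin{equation}\label{:4a}
\|\LL\|_\delta\ge\jb r^{-d-\delta}\quad\text{if some pair in $\LL$ touches }U_r .
\end{equation}
Conditions \As{R} and \As{M} give
\begin{equation}\label{:4b}
\int\jb{y-x}^m\jb x^{-d-\gamma}\,dJ<\infty\qquad(\gamma>0).
\end{equation}

\subsection{Finite-volume dynamics}

Let $c_n=c\,\mathbf 1\{x,y\in U_n\}$ and $c_\infty=c$. Let $\X^n$ be the solution of \eqref{ISDE} with rate $c_n$, constructed one jump at a time. A jump has type $+$ if its atom satisfies $r\le c^+$, and type $-$ otherwise. In this subsection $\Xi^n_0$ has law $\mu$.

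\begin{lemma}\label{L:rev}
The process $\Xi^n$ does not explode and is stationary. Time reversal on $[0,T]$, combined with the exchange of the two types, preserves its law.
\end{lemma}

\begin{proof}
Let $q^\pm(\xi,d\xi')$ be the jump kernels of the two types and $q(\xi)$ the total rate. Then $\int q\,d\mu<\infty$ by \eqref{:4b}, and $\mu(d\xi)q^+(\xi,d\xi')=\mu(d\xi')q^-(\xi',d\xi)$ by \As{R}. In particular, states with $q=\infty$ are a.s.\ not visited. Paths with exactly $k$ jumps, of types $\sigma_1,\dots,\sigma_k$, have distribution
\[
\mu(d\xi_0)\prod_{i=1}^kq^{\sigma_i}(\xi_{i-1},d\xi_i)\,dt_i\prod_{i=0}^ke^{-q(\xi_i)(t_{i+1}-t_i)},\qquad t_0=0,\ t_{k+1}=T .
\]
This proves the reversal property on the event of no explosion. Hence the law of $\Xi^n_t$ on that event is at most $\mu$. The expected number of jumps before $T$ is then at most $T\int q\,d\mu$, which excludes explosion.
\end{proof}

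For $\psi\ge0$, put $\|\psi\|_*=\sum_{k\in\mathbb Z^d}\sup_{Q_k}\psi$. Note that $\|\psi(\cdot+u)\|_*\le2^d\|\psi\|_*$.

\begin{lemma}\label{L:exp}
Let $f(t,a,b)\ge0$ be deterministic, and put
\[
\psi^+_t(x)=\!\int\!\bar p(u)\big[(1+f(t,x,x+u))^4-1\big]du,\qquad
\psi^-_t(x)=\!\int\!\bar p(u)\big[(1+f(t,x+u,x))^4-1\big]du .
\]
If $\int_0^T\|\psi_t^\pm\|_*dt\le\theta$ for both signs, then $E\prod_z(1+f(z))\le C_M$. The product runs over the jumps of $\Xi^n$ in $[0,T]$.
\end{lemma}

\begin{proof}
Let $\Pi_\pm$ be the product over the jumps of type $\pm$, and let $V=\int_0^T\sum_{x\in\Xi^n_t}\psi^+_t(x)\,dt$. Since $c^+\le\bar p$, the exponential supermartingale gives $E[\Pi_+^4e^{-V}]\le1$. Jensen's inequality, stationarity and \As{M} give $Ee^V\le C_M$. By the Schwarz inequality, $E\Pi_+^2\le C_M^{1/2}\le C_M$. By Lemma \ref{L:rev}, the same bound holds for $\Pi_-$. A second use of the Schwarz inequality finishes the proof.
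\end{proof}

We now introduce a functional of the jumps. Set
\begin{gather*}
\e=\frac{\delta}{20(d+2)},\qquad \phi(x)=\jb x^{-d-1},\qquad w_0(x)=\jb x^{-d-\delta/2},\qquad \kappa(x,a)=w_0(x-a)+w_0(a),\\
A=2^{d+2}C_D,\qquad c_1=2^{-3(d+1)}|U_1|,\qquad g(u)=c_1^{-1}\big(3A\jb u^{2m}\big)^{1/\e}\ge1 .
\end{gather*}
Given the jumps of a solution, define, with $x_{k+1}=x$,
\[
Z_t(x)=1+\sum_{k\ge1}\ \sum_{0<t_{z_1}<\dots<t_{z_k}\le t}\int\prod_{i=1}^k\phi(x_{i+1}-x_i)\,g(u_{z_i})\,\kappa(x_i,a_{z_i})\,dx_1\cdots dx_k\ \in[1,\infty].
\]
This is nondecreasing in $t$, and $Z_{t-}$ is the same sum with $t_{z_k}<t$.

\begin{lemma}\label{L:Z}
\begin{enumerate}
\item[(i)] $Z_t(x)\ge\phi(x-x')Z_t(x')$, and likewise for $Z_{t-}$.
\item[(ii)] At a jump $(t,a,a+u)$ we have $Z_t(x)^\e\ge Z_{t-}(x)^\e\big(1+A\jb u^{2m}\kappa(x,a)\big)$.
\item[(iii)] If a particle starts at $x$ and makes the jumps $u_1,\dots,u_k$ in $(0,t]$, then $\prod_i2\jb{u_i}\le\jb x^{d+1}Z_t(0)$.
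\end{enumerate}
\end{lemma}

\begin{proof}
Claim (i) follows from $\phi(x-y)\ge\phi(x-x')\phi(x'-y)$. At a jump,
\[
Z_t(x)=Z_{t-}(x)+g(u)\int\phi(x-y)\kappa(y,a)Z_{t-}(y)\,dy\ge Z_{t-}(x)\big(1+c_1g(u)\kappa(x,a)\big),
\]
where we kept only $|y-x|\le1$ and used (i). For $v\ge1$ and $0\le\kappa\le2$, convexity gives $(1+v\kappa)^{1/\e}\le1+\kappa(3v)^{1/\e}$. Taking $v=A\jb u^{2m}$ proves (ii).

Since $\kappa(a,a)\ge1$, claim (ii) gives $Z_t(a)\ge2\jb u^{2d+3}Z_{t-}(a)$. By (i), $Z_t(a+u)\ge2\jb u^{d+2}Z_{t-}(a)$. Iterate this along the path of the particle. Then apply (i) to its final position $x'$, for which $\jb{x'}\le\jb x\prod_i\jb{u_i}$. This proves (iii).
\end{proof}

\begin{lemma}\label{L:mom}
There are $T_0>0$ and $C<\infty$ such that, for every $n$, the process $\Xi^n$ satisfies $EZ_{2T_0}(0)\le C$ and $E\nu_Q^2\le C$. Here $\nu_Q$ is the number of jumps in $[0,T_0]$ that touch a given unit cube $Q$.
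\end{lemma}

\begin{proof}
Let $T=2T_0$ and $s=1+8\|\phi\|_{L^1}$. Fix $k$ and $x_1,\dots,x_k$, and split $(0,T]$ into consecutive intervals $I_1,\dots,I_k$ of length $T/k$. A time-ordered $k$-tuple of jumps has $t_{z_i}\in I_{l_i}$ for one of at most $4^k$ nondecreasing sequences $(l_i)$. For such a sequence, put
\[
f(t,a,b)=s\,g(b-a)\max_{i\le k}\kappa(x_i,a)\mathbf 1_{I_{l_i}}(t).
\]
An ordered tuple is determined by its underlying set. Hence the sum of $\prod_ig(u_{z_i})\kappa(x_i,a_{z_i})$ over the tuples that belong to $(l_i)$ is at most $s^{-k}\prod_z(1+f(z))$.

Since $f\le2sg$,
\[
(1+f)^4-1\le108\,s^4g(b-a)^4\sum_{i\le k}\kappa(x_i,a)\mathbf 1_{I_{l_i}}(t).
\]
Now $\sup_x\|\kappa(x,\cdot)\|_*$ and $\int\bar pg^4$ are finite. So $\int_0^T\|\psi^\pm_t\|_*dt\le C'T$, with $C'$ independent of $k$, $(x_i)$ and $(l_i)$. Choose $T$ with $C'T\le\theta$. Lemma \ref{L:exp} then gives
\[
EZ_T(0)\le1+C_M\sum_{k\ge1}(4\|\phi\|_{L^1}/s)^k\le1+C_M .
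\]
For $\nu_Q$, apply Lemma \ref{L:exp} with $f$ a small multiple of the indicator that the jump touches $Q$.
\end{proof}

We write $\Theta=Z_{T_0}(0)$, and $\Theta[s]$ for the same functional of the jumps in $(s,s+T_0]$.

\subsection{Comparison of two solutions}

Let
\[
G_0(\xi)=\sum_{x\in\xi}w_0(x)\int\jb{y-x}^mc(x,y,\xi\setminus x)\,dy .
\]
By \eqref{:4b}, $G_0\in L^1(\mu)$. Call a solution \emph{summable} if $\int_0^TG_0(\Xi_t)dt<\infty$ a.s.\ for all $T$. Its jumps in $[0,T]$ then form a list with finite $\|\cdot\|_{\delta/2}$.

Let $\X$ and $\X'$ be summable solutions with rates $c_n$ and $c_{n'}$, where $n\le n'\le\infty$, for the same filtration and the same $\bN$. Let $\LL_0$ be an $\mathcal F_0$-measurable list that links $\X_0$ and $\X_0'$. A jump is \emph{shared} if the same particle makes it in both solutions, at the same time and from the same position. Let $\LL_t$ consist of $\LL_0$ and the pairs $(a_z,b_z)$ of all unshared jumps of either solution up to time $t$.

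Then $\LL_t$ links $\X_t$ and $\X'_t$. Indeed, two copies of a particle separate by an unshared jump, and all their jumps are unshared while they are apart.

\begin{lemma}\label{L:key}
Let $\mathcal O$ be the list of the jumps of $\X'$ in $[0,T_0]$ that have an endpoint outside $U_n$; it is empty if $n=\infty$. Then
\[
E\big[(\Theta\Theta')^{-\e}\|\LL_{T_0}\|_\delta\big]\le E\|\LL_0\|_{\delta/2}+E\|\mathcal O\|_{\delta/2}.
\]
\end{lemma}

\begin{proof}
Let $Z$ and $Z'$ be the functionals of $\X$ and $\X'$. Put
\[
w_t(x)=w_0(x)\big(Z_t(x)Z'_t(x)\big)^{-\e},\qquad S_t=\sum_{(a,b)\in\LL_t}\jb{b-a}^mw_t(a).
\]
Lemma \ref{L:Z}(i) and $2(d+1)\e\le\delta/2$ give $S_{T_0}\ge(\Theta\Theta')^{-\e}\|\LL_{T_0}\|_\delta$. It therefore suffices to bound $ES_{T_0}$.

For a possible jump $z=(t,a,a+u)$ of one of the two solutions, let $w^z$ be obtained from $w_{t-}$ by adding $z$ to the functional of that solution only. Define the predictable quantities
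\[
\gamma(z)=\jb u^mw^z(a),\qquad
\Gamma(z)=C_D\jb u^m\sum_{(a',b')\in\LL_{t-}}\jb{b'-a'}^m\jb{a'-a}^{-d-\delta}.
\]

Since $\jb x\le2\max(\jb a,\jb{x-a})$, we have $w_0(a)w_0(x-a)\le2^{d+1}w_0(x)\kappa(x,a)$. Together with Lemma \ref{L:Z}(i), this gives
\[
\jb{x-a}^{-d-\delta}w^z(a)\le2^{d+1}\kappa(x,a)w^z(x).
\]
By Lemma \ref{L:Z}(ii) and the choice of $A$,
\begin{equation}\label{:4c}
w_{t-}(x)-w^z(x)\ge A\jb u^{2m}\kappa(x,a)w^z(x)\ge2C_D\jb u^{2m}\jb{x-a}^{-d-\delta}w^z(a).
\end{equation}

At any time $t$, each solution makes at most one jump $z$, and $w_t\le w^z$ for each such jump. Hence $w_{t-}-w_t\ge\frac12\sum_z(w_{t-}-w^z)$. By \eqref{:4c}, the pairs already in $\LL_{t-}$ lose a total weight of at least $\sum_z\Gamma(z)\gamma(z)$ at time $t$. A new pair enters with weight at most $\gamma(z)$. Since $w_t$ is nonincreasing in $t$, we obtain
\begin{equation}\label{:4d}
S_t+\sum_{t_z\le t}\Gamma(z)\gamma(z)\le S_0+\sum_{t_z\le t,\ z\text{ unshared}}\gamma(z).
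\end{equation}
The sums run over the jumps of both solutions, a shared jump being counted once for each.

We claim that, among the jumps of $\X$, the intensity of the unshared ones is at most $\Gamma$ times the intensity of all. Consider particle $j$. If $X^j_{t-}\ne X'^j_{t-}$, then $a=X^j_{t-}$ is an endpoint of a pair in $\LL_{t-}$, and so $\Gamma\ge1$. If the two positions agree, the unshared jumps have intensity $(c-c')_+$, which is at most $\Gamma c$ by \As{D}. The same argument applies to the jumps of $\X'$ within $U_n$. The other jumps of $\X'$ contribute at most $\|\mathcal O\|_{\delta/2}$ to the right side of \eqref{:4d}.

Stop at the time $\tau_k$ when $\int_0^t(G_0(\Xi_s)+G_0(\Xi'_s))ds$ reaches $k$. The last sum in \eqref{:4d} then has finite expectation. By the compensation formula and the claim,
\[
ES_{T_0\wedge\tau_k}\le ES_0+E\|\mathcal O\|_{\delta/2}.
\]
Let $k\to\infty$ and apply Fatou's lemma.
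\end{proof}

\subsection{Proof of Theorem \ref{T:1}(i) and (ii)}

Start all the $\X^n$ from the same labeling of a configuration with law $\mu$. Let $\LL^{n,n'}_t$ be the list of unshared jumps of $\X^n$ and $\X^{n'}$. We claim that, for every $t$,
\begin{equation}\label{:4e}
\|\LL_t^{n,n'}\|_{\delta/2}\to0\quad\text{in probability as }n,n'\to\infty .
\end{equation}
This is trivial for $t=0$. Suppose that it holds for $t=kT_0$, and let $\iota>0$. Apply Lemma \ref{L:key} on $[kT_0,(k+1)T_0]$, conditionally on the event $\{\|\LL^{n,n'}_{kT_0}\|_{\delta/2}\le\iota\}$. The term $E\|\mathcal O\|_{\delta/2}$ tends to $0$ by \eqref{:4b} and stationarity. The variables $\Theta[kT_0]$ are tight by Lemma \ref{L:mom}. Since $\iota$ is arbitrary, $\|\LL^{n,n'}_{(k+1)T_0}\|_\delta\to0$ in probability.

H\"older's inequality gives $\|\LL\|_{\delta/2}\le\|\LL\|_\delta^{1/3}\|\LL\|_{\delta/4}^{2/3}$, and $\|\LL^{n,n'}_t\|_{\delta/4}$ is bounded in $L^1$ by \eqref{:4b}. This completes the induction and proves \eqref{:4e}.

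Choose $n_k\uparrow\infty$ such that, almost surely,
\begin{equation}\label{:4f}
\sum_k\|\LL^{n_k,n_{k+1}}_T\|_\delta<\infty\quad\text{for all }T .
\end{equation}
By \eqref{:4a}, the labeled jumps of $\X^{n_k}$ that touch a given ball before time $T$ are the same for all large $k$. By Fatou's lemma, $\liminf_k\sum_{i\le T/T_0}\Theta^{n_k}[iT_0]<\infty$. Lemma \ref{L:Z}(iii) then confines each given particle to a fixed ball up to time $T$, for infinitely many $k$. Its path on $[0,T]$ is therefore the same for all large $k$.

Let $\X=F_{\X_0}(\bN)$ be the limit. It is adapted, and $F$ is jointly measurable. On each ball, $\Xi_t=\Xi^{n_k}_t$ for all $t\le T$ and all large $k$.

The union of the lists $\LL^{n_l,n_{l+1}}_{t-}$ over $l\ge k$ connects $\Xi_{t-}^{n_k}$ and $\Xi_{t-}$. By \eqref{:4f} and \As{D}, the rate of $\X^{n_k}$ at each atom of $\bN$ converges to the rate of $\X$. Almost surely, no atom has its mark $r$ equal to the latter rate, which is predictable. Hence $\X$ solves \eqref{ISDE}.

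The limit is stationary, and hence summable. By Fatou's lemma, $E\Theta[kT_0]<\infty$ for all $k$. Let $\HH$ be the set of $\xi$ such that, conditionally on $\Xi_0=\xi$, the following hold almost surely: the above convergence takes place, the limit is a summable solution, and all $\Theta[kT_0]$ are finite. Then $\mu(\HH)=1$. Since the $N^j$ are i.i.d., these properties do not depend on the labeling. This proves (i).

For $\xi\in\HH$, let $P_\xi$ be the law of $\Xi$ and put $P_tf(\xi)=E_\xi f(\Xi_t)$. Define $P^n_t$ in the same way from $\Xi^n$. For bounded local $f$, we have $P_t^{n_k}f\to P_tf$ on $\HH$. All these operators are contractions of $L^1(\mu)$, so they converge strongly there. The Markov property and reversibility therefore pass to the limit. The semigroup $P_t$ is strongly continuous on $L^1(\mu)$, because the paths are piecewise constant on each ball.

Finally, if the initial law is absolutely continuous with respect to $\mu$, then the path law is absolutely continuous with respect to the stationary one. This gives \ACp{} and proves (ii). \qed

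\subsection{Proof of Theorem \ref{T:1}(iii)}

Put $\Lambda(\xi)=E_\xi\Theta^{1/2}$ on $\HH$, and $\Lambda=\infty$ elsewhere. Then $\Lambda<\infty$ $\mu$-a.e.

\begin{lemma}\label{L:palm}
The function
\[
\varpi(x,y,\eta)=\jb{y-x}^m\jb x^{-d-\delta/4}+\jb x^{-d-1}\big(\Lambda(\eta+\delta_x)+\Lambda(\eta+\delta_y)\big)
\]
belongs to $L^1(J)$.
\end{lemma}

\begin{proof}
Let $\Lambda_n$ be the analogue of $\Lambda$ for $\Xi^n$, and let $Q$ be a unit cube. Use stationarity, the strong Markov property of $\Xi^n$ at its jump times, and Lemma \ref{L:mom}. They give
\[
T_0\int_{\{x\in Q\text{ or }y\in Q\}}\Lambda_n(\eta+\delta_y)\,dJ_{c_n}
=E\sum_{\substack{t_z\le T_0\\ z\text{ touches }Q}}\Theta[t_z]^{1/2}
\le E\big[\nu_QZ_{2T_0}(0)^{1/2}\big]\le C .
\]
On $\HH$ we have $\Lambda\le\liminf_k\Lambda_{n_k}$. By the symmetry of $J$, $\eta+\delta_y\in\HH$ holds $J$-a.e. Fatou's lemma now gives the same bound for $\Lambda$ and $J$. By symmetry, it also holds with $\eta+\delta_x$ in place of $\eta+\delta_y$. Sum over the cubes and use \eqref{:4b}.
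\end{proof}

Let $f$ be a Borel function of the configuration in $U_r$, with $|f|\le1$. For $\chi\in C_c^\infty((0,T_0))$, put
\[
h_\chi=\int\chi(s)P_sf\,ds\quad\text{on }\HH,
\]
and $h_\chi=0$ elsewhere.

Suppose that $\LL$ links $\x$ and $\x'$, and that $\xi=\unl(\x)$ and $\xi'=\unl(\x')$ lie in $\HH$. Apply Lemma \ref{L:key} to $F_{\x}(\bN)$ and $F_{\x'}(\bN)$. Unless $\LL_{T_0}$ touches $U_r$, the two solutions give the same value to $f$ throughout $[0,T_0]$. Distinguish whether $\Theta$ and $\Theta'$ are both at most $M^2$, and use \eqref{:4a} and Markov's inequality. For every $M\ge1$, we obtain
\begin{equation}\label{:4g}
|h_\chi(\xi)-h_\chi(\xi')|\le C_{r,\chi}\Big(M^{4\e}\|\LL\|_{\delta/2}+\frac{\Lambda(\xi)+\Lambda(\xi')}{M}\Big).
\end{equation}

For a single pair $(x,y)$ and $M=\jb x^{d+1}$, this gives $|h_\chi(\eta+\delta_y)-h_\chi(\eta+\delta_x)|\le C\varpi(x,y,\eta)$. By Lemma \ref{L:palm},
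\[
\mathcal Ah_\chi(\xi)=\sum_{x\in\xi}\int c(x,y,\xi\setminus x)\big(h_\chi(\xi-\delta_x+\delta_y)-h_\chi(\xi)\big)dy
\]
converges absolutely for $\mu$-a.e.\ $\xi$ and defines an element of $L^1(\mu)$.

\begin{lemma}\label{L:chain}
Every weak solution that satisfies \ACp{} is summable, and
\[
h_\chi(\Xi_t)-h_\chi(\Xi_0)+\int_0^th_{\chi'}(\Xi_s)\,ds
\]
is a martingale.
\end{lemma}

\begin{proof}
Summability holds because $G_0\in L^1(\mu)$. Let $\Omega_t$ be the sum of $\varpi$ over the jumps up to time $t$. Its compensator is finite by Lemma \ref{L:palm} and \ACp, so $\Omega_t<\infty$ a.s. In particular, only finitely many jumps touch a given ball by time $t$, and the states before and after each jump lie in $\HH$. For fixed $t$, the values $\Lambda(\Xi_0)$ and $\Lambda(\Xi_t)$ are also finite a.s.

Write $\Delta_zh_\chi$ for the increment of $h_\chi(\Xi)$ at the jump $z$. The jumps with $|a_z|\le L$ cut $[0,t]$ into finitely many intervals. In each interval, the remaining jumps link the states at its two ends. Apply \eqref{:4g} to each interval with $M=L^{d+2}$, so that $M^{4\e}=L^{\delta/5}$. Summing, we get
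\[
\Big|h_\chi(\Xi_t)-h_\chi(\Xi_0)-\sum_{t_z\le t,\ |a_z|\le L}\Delta_zh_\chi\Big|
\le C\Big(L^{\frac\delta5-\frac\delta4}\,\Omega_t+\frac{\jb L^{d+1}\Omega_t+\Lambda(\Xi_0)+\Lambda(\Xi_t)}{L^{d+2}}\Big).
\]
The right side tends to $0$ as $L\to\infty$. Hence, almost surely, $h_\chi(\Xi_t)-h_\chi(\Xi_0)=\sum_{t_z\le t}\Delta_zh_\chi$, and the sum converges absolutely. It follows that
\[
h_\chi(\Xi_t)-h_\chi(\Xi_0)-\int_0^t\mathcal Ah_\chi(\Xi_s)\,ds
\]
is a modification of a c\`adl\`ag local martingale.

For the stationary solution of Section 4.3, this local martingale has integrable variation. So $P_th_\chi-h_\chi=\int_0^tP_s\mathcal Ah_\chi\,ds$ in $L^1(\mu)$. Differentiating at $t=0$ gives $\mathcal Ah_\chi=-h_{\chi'}$ $\mu$-a.e. Thus, for any solution satisfying \ACp, the local martingale is the one in the statement. It is bounded on bounded time intervals, so it is a martingale.
\end{proof}

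Now let $(\X,\bN)$ satisfy \ACp. Fix $s_0\ge0$, $0<t<T_0$ and a bounded $\mathcal F_{s_0}$-measurable variable $Y$. Let $\chi$ be supported in $(t,T_0)$, and put $\chi_s=\chi(\cdot+s)$ for $0\le s\le t$. By Lemma \ref{L:chain}, the function
\[
(s,s')\mapsto E\big[Yh_{\chi_s}(\Xi_{s_0+s'})\big]
\]
is $C^1$, and its two partial derivatives sum to zero. It is therefore constant on the diagonal, that is,
\[
E\big[Yh_{\chi_t}(\Xi_{s_0+t})\big]=E\big[Yh_\chi(\Xi_{s_0})\big].
\]
Let $\chi$ run through an approximate identity at $t$. Then $h_{\chi_t}\to f$ and $h_\chi\to P_tf$, boundedly and in $L^1(\mu)$. Both marginal laws are absolutely continuous with respect to $\mu$, so
\[
E[Yf(\Xi_{s_0+t})]=E[YP_tf(\Xi_{s_0})].
\]

By a monotone class argument, this holds for all bounded Borel $f$. Hence $\Xi$ has the law $\int P_\xi\,P(\Xi_0\in d\xi)$. The jumps can be read off from the unlabeled path, so all the $\Theta[kT_0]$ of $\X$ are finite a.s.

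Finally, apply Lemma \ref{L:key} to $\X$ and $F_{\X_0}(\bN)$, with $n=n'=\infty$ and $\LL_0$ empty. It shows that $\LL_{T_0}$ is empty a.s., so the two solutions agree on $[0,T_0]$. Repeating this on the intervals $[kT_0,(k+1)T_0]$ proves (iii). \qed

\subsection{Proof of Theorem \ref{T:2}}

Write $x_{(1)}$ for the first coordinate of $x$. For $k\ge1$, put
\[
h_k=k^52^{-dk},\qquad\omega_{k,1}=2k+1,\qquad\omega_{k,2}=2k^3(2k+1),\qquad
\Sigma_k(\xi)=\sum_{x\in\xi,\ |x|\le2^k}x_{(1)}.
\]
The integers $\omega_{k,l}$ are all distinct. The function
\[
H(\xi)=\sum_{k\ge1}h_k\big\{\cos(\omega_{k,1}\Sigma_k(\xi))+\cos(\omega_{k,2}\Sigma_k(\xi))\big\}
\]
is bounded. Let $\mu$ have density proportional to $e^{-H}$ with respect to the unit Poisson field. By the Mecke formula,
\[
R(x,y,\eta)=\exp\{H(\eta+\delta_x)-H(\eta+\delta_y)\}.
\]
In particular, $p/2\le c\le C_0p$ for some constant $C_0$.

\begin{proof}[Proof of (i)]
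Conditions \As{R} and \As{M} are clear. The function $K$ in the theorem satisfies
\[
\sum_{k:\,2^k\ge|x|}h_k\le CK(x),\qquad K(x+u)\le C\jb u^dK(x),
\]
and it is radially decreasing up to a constant factor. A level $k$ contributes to $\log R(x,y,\eta)$ only if $U_{2^k}$ contains $x$ or $y$. Hence
\begin{equation}\label{:4h}
|c(x,x+u,\eta)-p(u)|\le Cp(u)\jb u^dK(x).
\end{equation}
Suppose that $\LL$ connects $\eta$ and $\eta'$. A level $k$ contributes to $\log R(x,y,\eta)-\log R(x,y,\eta')$ only if, in addition, some pair $(a,b)\in\LL$ touches $U_{2^k}$. Since $\max(|a|,|x|)\ge|a-x|/2$, we obtain \As{D$_K$} with $m=d$.
\end{proof}

\begin{proof}[Proof of (ii)]
We use the labels of \cite{ET} for the hypotheses. The measure $\mu$ and all its Campbell measures are comparable to those of the Poisson field. This gives \As{TT}, \As{EQ}, \As{A.2.$\mathsf k$} with bounded correlation functions, and \As{QG} with zero potentials. Closability \As{A.1.$\mathsf k$} follows from \cite[Lemma 2.3 and Theorem 3.2]{ET}.

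Each particle jumps at a bounded rate, and its destination has a density. So there are no collisions or explosions, and \As{SIN} holds; for $d\ge2$ this also follows from \cite[Lemmas 5.1 and 5.6]{ET}.

In bounded time, finitely many particles have only finitely many atoms with $r\le C_0p(u)$. Their equations, with the other paths given, are solved uniquely by treating these atoms in order. This is \As{IFC}.
\end{proof}

\begin{proof}[Proof of (iii)]
Let $A_k=\{\frac582^k\le|x|\le\frac782^k\}$. By Chebyshev's inequality and the Borel--Cantelli lemma for the Poisson field, $\mu$-a.e.\ $\xi$ satisfies, for all large $k$,
\begin{equation}\label{:4i}
\xi(U_{2^k})\le C2^{dk},\qquad\xi(A_k)\ge C^{-1}2^{dk},\qquad\xi\big(\{x:\,\big||x|-2^k\big|\le2^{k/4}\}\big)\le C2^{dk-3k/4}.
\end{equation}
Fix such a $\xi=\unl(\x)$, and suppose that $\X=F(\bN)$ is a strong solution starting at $\x$.

For large $n$, choose a set $I_n$ of $n^2$ labels $j$ with $x^j\in A_n$. Form $\bN'$ by replacing the $N^j$ with $j\in I_n$ by independent copies, and put $\X'=F(\bN')$. Both processes are solutions for the joint filtration. We work on the time interval $[0,1]$. Below, $k\le n$ is large, and the positive constants $C$ and $c_*$ do not depend on $k$ or $n$.

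Let $\Delta_k(t)=\Sigma_k(\Xi_t)-\Sigma_k(\Xi'_t)$ and
\[
B_k=\{v\in\R:\ |e^{i\omega_{k,l}v}-1|\le k^{-3}\text{ for }l=1,2\}.
\]
Say that level $k$ is \emph{locked} at time $t$ if $\Delta_k(t)\in B_k$. Let $f_k^n$ be the expected time in $[0,1]$ during which level $k$ is locked.

Every bounded measurable function of $\bN$ is an $L^1$-limit of functions of finitely many $N^j$, and the sets $I_n$ are disjoint. Apply this to $e^{i\omega_{k,l}\Sigma_k(\Xi_t)}$ for each $t$. We obtain
\begin{equation}\label{:4j}
\lim_{n\to\infty}f_k^n=1\quad\text{for each fixed }k .
\end{equation}
We shall contradict this by counting how often a level locks and unlocks.

The set $B_k$ is symmetric and $2\pi$-periodic. In each period, the condition with $l=1$ defines $\omega_{k,1}$ intervals of length at most $\pi k^{-3}/\omega_{k,1}$. Since $\omega_{k,2}=2k^3\omega_{k,1}$, the condition with $l=2$ keeps a part of measure at most $Ck^{-6}/\omega_{k,1}$ of each interval. Therefore
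\begin{equation}\label{:4k}
|B_k\cap[0,2\pi]|\le Ck^{-6},\qquad
\sup_{v\in\R}\int_{\{u_{(1)}\in B_k+v\}}\jb u^dp(u)\,du\le Ck^{-6}.
\end{equation}

Call an atom of $N^j$ or $N'^j$ with $t\le1$ and $r\le C_0p(u)$ a \emph{candidate} of $j$. Let $\nu_j$ be the number of these candidates and $D_j$ the sum of their $|u|$. All moments of $\nu_j$ and $D_j$ are bounded uniformly in $j$. Both $X^j$ and $X'^j$ stay within distance $D_j$ of $x^j$.

Call a candidate \emph{one-sided} if it moves exactly one of $X^j$ and $X'^j$. By \eqref{:4h}, the intensity of the one-sided candidates of $j$ is at most
\begin{equation}\label{:4l}
Cp(u)\jb u^d\jb{D_j}^dK(x^j)\quad(j\notin I_n),\qquad Cp(u)\quad(j\in I_n).
\end{equation}

\emph{Step 1: the expected number of times that level $k$ becomes locked is at most $C$.}
Put $\varrho_j=\big||x^j|-2^k\big|$. If $D_j<\varrho_j$, particle $j$ never crosses the sphere of radius $2^k$. It then changes $\Delta_k$ only if $|x^j|\le2^k$, only at one-sided candidates, and by $\pm u_{(1)}$. Such a change locks level $k$ only if $u_{(1)}\in B_k\mp\Delta_k(t-)$. By \eqref{:4i}, \eqref{:4k} and \eqref{:4l}, the expected number of these events is at most
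\[
Ck^{-6}\Big(\sum_{|x^j|\le2^k}K(x^j)+n^2\mathbf 1_{\{k=n\}}\Big)\le Ck^{-6}\Big(\sum_{l\le k}l^5+k^2\Big)\le C .
\]

If $D_j\ge\varrho_j$, particle $j$ changes $\Delta_k$ at most $\nu_j$ times, and only if it has a one-sided candidate. Consider first the labels with $\varrho_j\le2^{k/4}$; they are not in $I_n$. By \eqref{:4l} and H\"older's inequality, each contributes at most
\[
CK(x^j)^{1-1/(2d)}\le Ck^52^{-dk+k/2}
\]
to the expectation. By \eqref{:4i}, their total is at most $Ck^52^{-k/4}$. Each other label contributes at most $E[\nu_j;D_j\ge\varrho_j]\le C\varrho_j^{-4d-1}$, and by \eqref{:4i} the sum of these terms is bounded.

This proves Step 1. Locking and unlocking alternate, so the expected number of unlockings is also at most $C$.

\emph{Step 2: $f_k^n\le f^n_{k+1}+Ck^{-2}$ for large $k<n$.}
Suppose that, just before time $t$, level $k$ is locked and level $k+1$ is not. Consider a label $j$ with $x^j\in A_k$ that has had no candidate so far. For $u\in[-\pi,\pi]^d$, both $x^j$ and $x^j+u$ lie in $U_{2^k}\setminus U_{2^{k-1}}$. The difference between the values of $\log R$ for this jump in the two solutions is therefore $\psi(u_{(1)})$, where
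\[
\psi(v)=\text{const}-\sum_{k'\ge k}h_{k'}\sum_{l=1}^2\Big\{\cos\big(\omega_{k',l}(\Sigma_{k'}(\Xi_{t-})+v)\big)-\cos\big(\omega_{k',l}(\Sigma_{k'}(\Xi'_{t-})+v)\big)\Big\}
\]
and $|\psi|\le Ch_k$.

The frequencies are distinct. So the Fourier coefficient of $\psi$ at $\omega_{k+1,l}$ has modulus
\[
\tfrac12h_{k+1}\big|e^{i\omega_{k+1,l}\Delta_{k+1}(t-)}-1\big|.
\]
Since level $k+1$ is not locked, $\int_{-\pi}^\pi|\psi|\ge\pi h_{k+1}(k+1)^{-3}$.

On the cube $[-\pi,\pi]^d$, the one-sided candidates of $j$ have intensity at least $c_*|\psi(u_{(1)})|$. By \eqref{:4k}, they unlock level $k$ unless $u_{(1)}$ lies in a subset of $[-\pi,\pi]$ of measure at most $Ck^{-6}$. For large $k$, particle $j$ thus unlocks level $k$ at rate at least
\[
c_*h_{k+1}(k+1)^{-3}-Ch_kk^{-6}\ge C^{-1}k^22^{-dk}.
\]

By \eqref{:4i} and Chebyshev's inequality, at least $C^{-1}2^{dk}$ labels with $x^j\in A_k$ have no candidate in $[0,1]$, except on an event of probability at most $C2^{-dk}$. The expected number of unlockings is therefore at least
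\[
C^{-1}k^2\big(f^n_k-f^n_{k+1}-C2^{-dk}\big).
\]
Comparing with Step 1 proves Step 2.

\emph{Step 3: $f^n_n\le Cn^{-2}$.}
For $j\in I_n$, every jump of $X^j$ is one-sided. Suppose that level $n$ is locked and that $j\in I_n$ has had no candidate so far. Since $c\ge p/2$, \eqref{:4k} shows that $j$ unlocks level $n$ at rate at least $c_*$. Except on an event of probability at most $Cn^{-2}$, at least $C^{-1}n^2$ labels in $I_n$ have no candidate in $[0,1]$. Step 1 gives the claim.

Steps 2 and 3 yield $f_k^n\le C/k$ for all large $k$ and all $n\ge k$. For a fixed $k>2C$, this contradicts \eqref{:4j}.
\end{proof}

\section{Sufficient conditions for assumptions}

Let $S=\R^d$, or let $d=1$ and $S=(0,\infty)$. Let $\Phi:S\to\R$ be Borel, and let $\Psi:\R^d\to\R$ be Borel and even; the value $\Psi(0)$ plays no role.

Call a measure $\mu$ on configurations in $S$ a \emph{canonical Gibbs measure} for $(\Phi,\Psi)$ if the following holds for every $r$. Given the number of points in $S\cap U_r$ and the configuration $\zeta$ outside, these points have a density proportional to
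\[
\exp\Big\{-\sum_{i<j}\Psi(x_i-x_j)-\sum_i\big(\Phi(x_i)+V_\zeta(x_i)\big)\Big\},
\]
where $V_\zeta$ is finite and
\[
V_\zeta(y)-V_\zeta(x)=\lim_{L\to\infty}\sum_{w\in\zeta,\ |w|\le L}\big(\Psi(y-w)-\Psi(x-w)\big).
\]

Fix a smooth, compactly supported, radially nonincreasing function $\chi$ that equals $1$ near the origin. Put
\[
W(x,y,\eta)=\lim_{L\to\infty}\sum_{w\in\eta}\chi(w/L)\big(\Psi(y-w)-\Psi(x-w)\big).
\]
Set $R=e^{\Phi(x)-\Phi(y)-W}$ when $x,y\in S$ and the limit exists in $\R$. Set $R=1$ otherwise.

\begin{proposition}\label{P:5}
Let $\mu$ be a canonical Gibbs measure for $(\Phi,\Psi)$. Suppose that, for $|w|\ge r_0$, we have $\Psi=\Psi_1+\Psi_2$ with
\[
|\Psi_1(w)|\le C|w|^{-d-\delta},\qquad|\nabla\Psi_2(w)|\le C|w|^{1-d-\delta},\qquad|\nabla^2\Psi_2(w)|\le C|w|^{-d-\delta}.
\]
Let $p$ be symmetric and zero outside $S\times S$, with $p(x,y)\le\bar p(y-x)$. Let $\varphi:(0,\infty)\to(0,\infty)$ be nondecreasing with $\varphi(t)=t\varphi(1/t)$. Then $c=p\,\varphi(R)$ satisfies \As{R} and \As{D}. The choice $\varphi(t)=(1+t)/2$ gives \eqref{:1a}.
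\end{proposition}

\begin{proof}
The sum with the cutoff $\chi$ is an average of sums with sharp cutoffs, so it has the same limit when the latter converge. Thus, for $x,y\in S\cap U_r$, the number $R(x,y,\eta)$ is the ratio of the conditional densities at $\eta+\delta_y$ and at $\eta+\delta_x$. Hence, on $S\times S\times\M$,
\[
R(x,y,\eta)\,\mu^{[1]}(dx\,d\eta)\,dy=\mu^{[1]}(dy\,d\eta)\,dx .
\]
So $R$ is a version of the ratio in \eqref{:1a}. Condition \As{R} holds with $c^+=c/(1+R)\le\varphi(1)p$.

Let $\LL$ connect $\eta$ and $\eta'$. Put $u=y-x$, $m=d+\delta$ and
\[
\sigma=\jb u^m\sum_{(a,b)\in\LL}\jb{b-a}^m\jb{a-x}^{-d-\delta}.
\]
If $\sigma$ exceeds a small fixed constant, the inequality in \As{D} is trivial. Otherwise, every pair satisfies $|a-x|\ge2(|u|+|b-a|+r_0)$. Then $D(w)=\Psi(y-w)-\Psi(x-w)$ satisfies
\[
|D(b)-D(a)|\le C\jb u\jb{b-a}\jb{a-x}^{-d-\delta},\qquad|D(a)|\le C\jb u\jb{a-x}^{1-d-\delta}.
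\]
For $L\ge\jb x$, the difference $\chi(b/L)-\chi(a/L)$ is at most $C|b-a|/L$ in modulus, and it vanishes unless $\jb{a-x}\le CL$. Consequently,
\[
|\chi(b/L)D(b)-\chi(a/L)D(a)|\le C\jb u\jb{b-a}\jb{a-x}^{-d-\delta}
\]
uniformly in such $L$.

By dominated convergence, the limit $W$ exists either for both of $\eta$ and $\eta'$ or for neither. In the first case the two values differ by at most $C\sigma$. Finally, $\varphi(t)$ is nondecreasing and $\varphi(t)/t$ is nonincreasing, so $|\log\varphi(t)-\log\varphi(t')|\le|\log t-\log t'|$. This proves \As{D}.
\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{AL} T. Assiotis and F. Li, Infinite-dimensional Dyson Brownian motion(s), arXiv:2609.26386.
\bibitem{Bu} A. I. Bufetov, Conditional measures of determinantal point processes, Funct. Anal. Appl. 54 (2020), 7--20.
\bibitem{CD} G. Crippa and C. De Lellis, Estimates and regularity results for the DiPerna--Lions flow, J. Reine Angew. Math. 616 (2008), 15--46.
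\bibitem{DHLM} D. Dereudre, A. Hardy, T. Lebl\'e and M. Ma\"ida, DLR equations and rigidity for the Sine-beta process, Comm. Pure Appl. Math. 74 (2021), 172--222.
\bibitem{E} S. Esaki, Infinite particle systems of long range jumps with long range interactions, Tohoku Math. J. 71 (2019), 9--33.
\bibitem{ET} S. Esaki and H. Tanemura, Stochastic differential equations for infinite particle systems of jump type with long range interactions, J. Math. Soc. Japan 76 (2024), 283--336.
\bibitem{GG} L. Gray and D. Griffeath, On the uniqueness of certain interacting particle systems, Z. Wahrsch. Verw. Gebiete 35 (1976), 75--86.
\bibitem{HV} D. Holcomb and B. Valk\'o, Overcrowding asymptotics for the Sine$_\beta$ process, Ann. Inst. Henri Poincar\'e Probab. Stat. 53 (2017), 1181--1195.
\bibitem{KLR} Yu. G. Kondratiev, E. Lytvynov and M. R\"ockner, Equilibrium Kawasaki dynamics of continuous particle systems, Infin. Dimens. Anal. Quantum Probab. Relat. Top. 10 (2007), 185--209.
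\bibitem{KR} Yu. Kozitsky and M. R\"ockner, A Markov process for an infinite interacting particle system in the continuum, arXiv:1912.00964.
\bibitem{L} T. M. Liggett, Existence theorems for infinite particle systems, Trans. Amer. Math. Soc. 165 (1972), 471--481.
\bibitem{LZ} T. J. Lyons and W. Zheng, A crossing estimate for the canonical process on a Dirichlet space and a tightness result, Ast\'erisque 157--158 (1988), 249--271.
\bibitem{OO} H. Osada and S. Osada, Infinite-dimensional stochastic differential equations for Coulomb random point fields, arXiv:2508.21658.
\bibitem{OT} H. Osada and H. Tanemura, Infinite-dimensional stochastic differential equations and tail $\sigma$-fields, Probab. Theory Related Fields 177 (2020), 1137--1242.
\bibitem{Ru} D. Ruelle, Superstable interactions in classical statistical mechanics, Comm. Math. Phys. 18 (1970), 127--159.
\bibitem{Tsai} L.-C. Tsai, Infinite dimensional stochastic differential equations for Dyson's model, Probab. Theory Related Fields 166 (2016), 801--850.
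\bibitem{Ci} B. S. Tsirelson, An example of a stochastic differential equation having no strong solution, Theory Probab. Appl. 20 (1975), 416--418.
\end{thebibliography}

\end{document}
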